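\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\Exp}{\mathbf{E}}

\begin{document}

\title[Bernoulli generators via reset words]{Bernoulli generators in several complex variables via reset words}
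\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The equilibrium measure of a holomorphic endomorphism of $\PP^k$ is known to be Bernoulli. Dupont constructed coding maps with exponential estimates, which need not be injective, and observed that the regularity of an actual conjugacy with the one-sided shift seems hard to control.

We construct, for every endomorphism, a conjugacy that satisfies such estimates. It is the itinerary map of a partition into open sets. We also show that a finitary conjugacy exists if and only if the exceptional set is disjoint from the support of the measure. By a different argument we prove that the equilibrium measure of every polynomial-like map is one-sided Bernoulli, with no assumption on the dynamical degrees.

\noindent\textit{Keywords.} Equilibrium measure, one-sided Bernoulli shift, finitary isomorphism, exceptional set, polynomial-like map.

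\noindent\textit{2020 Mathematics Subject Classification.} Primary 37F80; Secondary 37A35, 32H50.
\end{abstract}
\maketitle

\section{Introduction}

An isomorphism with a Bernoulli shift describes a measure-preserving system completely, but it says little about continuous observables unless its regularity is under control. For non-invertible maps the relevant model is the \emph{one-sided Bernoulli shift} $(\Sigma_D,\sigma,\nu)$. Here $\Sigma_D:=\{1,\dots,D\}^{\mathbb{N}_0}$, $\sigma$ is the shift and $\nu$ is the uniform product measure.

Freire, Lopes and Ma\~n\'e \cite{FLM} and Lyubich \cite{Lyu} conjectured that a rational map of degree $D\geq2$, with its measure of maximal entropy, is isomorphic to this shift. Ma\~n\'e \cite{Man} proved the corresponding statement for an iterate. Heicklen and Hoffman \cite{HH} proved the conjecture by verifying a criterion of Hoffman and Rudolph \cite{HR}, which does not exhibit a generating partition.

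Now let $f$ be a holomorphic endomorphism of $\PP^k$ of algebraic degree $d\geq 2$. Denote by $D:=d^k$ its topological degree, by $\mu$ its equilibrium measure and by $J$ the support of $\mu$. In this setting the Bernoulli property is due to Briend \cite{Bri}; see \cite[Section 1.5]{Dup} for its formulation as a measurable conjugacy with $\Sigma_D$.

Two geometric constructions are available, and neither is known to give a conjugacy. Buzzi \cite{Buz} obtained finite-to-one maps $\PP^k\to\Sigma_D$ from partitions. Dupont \cite{Dup}, extending the coding trees of \cite{PUZ}, obtained factor maps $\Sigma_D\to\PP^k$ that are approximated exponentially fast by functions of finitely many symbols. He used them to prove an almost sure invariance principle. About the conjugacy he remarks that its regularity ``seems difficult to handle'' \cite[Section 1.5]{Dup}.

This raises the problem of finding a single map that is both a conjugacy and regular. To state our solution we need the following notion, where $A[r]$ denotes the closed $r$-neighbourhood of $A$.

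\begin{definition}
A closed set $A\subseteq\PP^k$ is \emph{thin} if there are $C,\gamma>0$ such that $\mu(A[r])\leq Cr^\gamma$ for all $r>0$.
\end{definition}

Let $P_1,\dots,P_D$ be disjoint open sets whose union has full measure. Their \emph{itinerary map} $\pi$ is given by $f^n(x)\in P_{\pi(x)_n}$ for $n\geq0$. It is defined on a set of full measure and is continuous on that set. We prove the following in Theorem \ref{the:generator}.

\begin{theorem*}
For every holomorphic endomorphism of $\PP^k$ of degree $d\geq2$ there are disjoint open sets $P_1,\dots,P_D$ with thin boundaries whose itinerary map $\pi$ is an isomorphism from $(\PP^k,f,\mu)$ to $(\Sigma_D,\sigma,\nu)$. Moreover, there are $C>0$, $\eta<1$ and points $z_n(\alpha)\in J$, depending only on the first $n$ symbols of $\alpha$, such that
\[\int \dist\bigl(z_n(\alpha),\pi^{-1}(\alpha)\bigr)\dd\nu(\alpha)\leq C\eta^n\qquad\text{for all }n.\]
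\end{theorem*}

One may ask for more. A map between probability spaces with topologies is \emph{finitary} if its restriction to some set of full measure is continuous. A \emph{finitary isomorphism} is an isomorphism that is finitary in both directions. The obstruction to its existence turns out to be the \emph{exceptional set} $E$, the algebraic set of points whose preimages do not equidistribute towards $\mu$. The next statement combines Theorems \ref{the:generator} and \ref{the:finitary}.

\begin{theorem*}
The following statements are equivalent.
\begin{enumerate}
\item $J\cap E=\emptyset$.
\item $(\PP^k,f,\mu)$ is finitarily isomorphic to $(\Sigma_D,\sigma,\nu)$.
\item There is a finitary factor map from $(\Sigma_D,\sigma,\nu)$ to $(\PP^k,f,\mu)$.
\end{enumerate}
If they hold, the sets $P_i$ can be chosen so that the mean diameter of the cylinders of length $n$ in $J$ decays exponentially.
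\end{theorem*}

A generic endomorphism has $E=\emptyset$ \cite{DSsurvey}. We do not decide whether $J\cap E$ can be non-empty.

Our last result concerns polynomial-like maps, that is, proper holomorphic maps $f\colon\Omega'\to\Omega$, where $\Omega\subseteq\mathbb{C}^k$ is open and convex and $\Omega'\Subset\Omega$ is open. Dinh and Sibony \cite{DS03} constructed their equilibrium measure and proved that it is K-mixing. Their finer results, such as positivity of the Lyapunov exponents, assume that the measure integrates all plurisubharmonic functions. This assumption can fail (Example \ref{exa:polynomialLike}), and we do not need it in Theorem \ref{the:polynomialLike}.

\begin{theorem*}
Every polynomial-like map of topological degree $D\geq2$, with its equilibrium measure, is isomorphic to $(\Sigma_D,\sigma,\nu)$.
\end{theorem*}

For the first two theorems we label the inverse branches of $f$ by letters and apply the same random letters to two different points. The partition generates if the two backward orbits approach each other. We choose the labelling so that one word sends a large compact set into a small ball, and so that with positive probability the following letters contract this ball forever. Such a word is an analogue of the reset words in the road colouring problem \cite{AGW,Tra}, which is related to one-sided isomorphism of Markov chains in \cite{AMT}. We borrow this point of view but use no result on finite graphs. Our counting of inverse branches by area follows Lyubich \cite{Lyu} and Briend and Duval \cite{BD01}.

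For the third theorem we follow \cite{HH} in using the criterion of \cite{HR}. The new step is that a quadratic version of the distance between two preimage trees is a difference of plurisubharmonic functions.

\subsection*{Organisation of the article}
Section \ref{sec:prelim} recalls the results that we use. In Section \ref{sec:thin} we construct labellings with thin singular set, and in Section \ref{sec:good} we study contraction near a suitable periodic point. Reset words are constructed in Section \ref{sec:reset}. The results on $\PP^k$ are proved in Section \ref{sec:generator} and the result on polynomial-like maps in Section \ref{sec:polynomialLike}. We close with two examples.

\subsection*{Convention}
Except in Section \ref{sec:polynomialLike} and Example \ref{exa:polynomialLike}, $f$ is a holomorphic endomorphism of $X:=\PP^k$, where $k\geq2$, of degree $d\geq2$. We write $\omega$ for the Fubini--Study form with $\int\omega^k=1$, and we scale the Fubini--Study distance so that $\diam X=1$. The letter $C$ denotes a positive constant that does not depend on $n$ or $r$ and may change from line to line.

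\section{Preliminaries}\label{sec:prelim}

\subsection{The equilibrium measure}
Let $\CV$ be the hypersurface of critical values of $f$. For a function $\varphi$ put
\[\Lambda\varphi(x):=\frac1D\sum_{f(y)=x}\varphi(y),\]
where preimages are counted with multiplicity. A \emph{backward orbit} is a sequence $(x_n)_{n\geq0}$ with $f(x_{n+1})=x_n$. We write $\hat\mu$ for the shift-invariant measure on backward orbits under which each $x_n$ has law $\mu$. We use the following known facts.

\begin{enumerate}
\item[(F1)] The measure $\mu$ is invariant, and $\int\Lambda\varphi\dd\mu=\int\varphi\dd\mu$ for bounded Borel functions $\varphi$ \cite{DSsurvey}.
\item[(F2)] Every proper algebraic subset of $X$ is thin. See \cite[Proposition 2.3.7]{DS03} and \cite[Section 2.1]{Dup}.
\item[(F3)] The set $E$ is a proper algebraic subset with $f^{-1}(E)=E$, and $D^{-n}(f^n)^*\delta_x\to\mu$ holds if and only if $x\notin E$ \cite{BD01,DS03,DSsurvey}.
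\item[(F4)] There are a proper algebraic set $F$ with $f(F)\subseteq F$ and constants $A>0$, $0<\kappa<1$ such that
\[\Bigl|\Lambda^n\varphi(x)-\int\varphi\dd\mu\Bigr|\leq A\kappa^n(1+\ell(x))\,\|\varphi\|_{\mathrm{Lip}}\]
for all $n$, all $x\notin F$ and all Lipschitz functions $\varphi$ \cite[Theorem 1.1]{DSspeed}. Here $\ell(x):=-\log\dist(x,F)$, and $\ell:=0$ if $F$ is empty.
\item[(F5)] There is $0<\theta_0<1$ with the following property. For $\hat\mu$-almost every $(x_n)$ there are $r,L>0$ and holomorphic maps $\gamma_n\colon B(x_0,r)\to X$ such that $\gamma_0=\mathrm{id}$, $f\circ\gamma_{n+1}=\gamma_n$, $\gamma_n(x_0)=x_n$, and $\gamma_n$ is $L\theta_0^n$-Lipschitz \cite{BD99}.
\end{enumerate}

Note that $E\subseteq F$. Since $f$ is open, (F1) gives $f^{-1}(J)=J$. It also gives $\mu(f^n(Y))\leq D^n\mu(Y)$ for compact sets $Y$, and
\begin{equation}\label{eq:jacobian}
\mu(\gamma(Y))=D^{-n}\mu(Y)
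\end{equation}
whenever $\gamma$ is a holomorphic inverse branch of $f^n$ and $Y$ is a Borel subset of its domain. By (F3), if $x\notin E$ and an open set $N$ meets $J$, then $f^{-n}(x)$ meets $N$ for all large $n$.

\subsection{Labellings}
\begin{definition}
A \emph{labelling} consists of a thin set $S\supseteq\CV$, called its \emph{singular set}, and holomorphic maps $g_1,\dots,g_D\colon X\setminus S\to X$ such that $f^{-1}(x)=\{g_1(x),\dots,g_D(x)\}$ for all $x\notin S$.
\end{definition}

For a word $w=w_1\dots w_n$ over $\{1,\dots,D\}$ we put $g_w:=g_{w_n}\circ\dots\circ g_{w_1}$, so letters are listed in the order in which they are applied. This map is defined on an open set. Its domain contains
\[X_*:=X\setminus\bigcup_{n\geq0}f^n(S),\]
which has full measure and satisfies $g_i(X_*)\subseteq X_*$.

The sets $P_i:=g_i(X\setminus S)$ are open and disjoint, and their union is $X\setminus f^{-1}(S)$. Their boundaries lie in $f^{-1}(S)$, which is thin because $f$ is Lipschitz and $\mu$ is invariant. For $\alpha\in\Sigma_D$ the \emph{cylinder}
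\[P_{\alpha|n}:=\bigcap_{j=0}^{n-1}f^{-j}(P_{\alpha_j})\]
is the image of $g_{\alpha_0}\circ\dots\circ g_{\alpha_{n-1}}$. Hence distinct words of the same length give maps with disjoint images. By \eqref{eq:jacobian} the itinerary map satisfies $\pi_*\mu=\nu$, and clearly $\pi\circ f=\sigma\circ\pi$. The issue is whether $\pi$ is injective on a set of full measure. Example \ref{exa:conjugation} shows that this can fail.

\section{Labellings with thin singular set}\label{sec:thin}

We obtain labellings by sorting the preimages of each point according to a function. For continuous $\Phi\colon X\to\mathbb{R}$ let $S_\Phi$ be the union of $\CV$ and the set of points having two distinct preimages on which $\Phi$ takes the same value. This set is closed. Outside it, the rule
\begin{equation}\label{eq:order}
\Phi(g_1(x))<\dots<\Phi(g_D(x))
\end{equation}
defines holomorphic inverse branches.

\begin{lemma}\label{lem:generic}
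Let $\OO\subseteq X$ be countable. Every continuous function on $X$ is a uniform limit of smooth functions $\Phi$ such that $S_\Phi$ is thin and $S_\Phi\cap\OO\subseteq\CV$.
\end{lemma}
\begin{proof}
There are $c>0$ and $M\geq1$ such that the following holds whenever $\dist(x,\CV)\geq s>0$:
\begin{equation}\label{eq:loj}
\|(\mathrm{D}_yf)^{-1}\|\leq c^{-1}s^{-M}\quad\text{and}\quad\dist(y,y')\geq cs^M
\end{equation}
for distinct $y,y'\in f^{-1}(x)$. Indeed, $f$ is Lipschitz, so the distance from $y$ to the critical set is at least a constant multiple of $s$. The first bound then follows from the \L ojasiewicz inequality for the Jacobian. The second follows from the first by the inverse function theorem, since $f$ has bounded second derivatives.

It suffices to approximate a smooth function $\Phi_0$. Fix a smooth embedding $\iota\colon X\to\mathbb{R}^N$. Let $\Phi_t:=\Phi_0+\langle t,\iota\rangle$, where $t$ is uniformly distributed in a small ball about the origin, and write $S_t:=S_{\Phi_t}$. For $y\neq y'$ and $a>0$ we have
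\begin{equation}\label{eq:transversal}
\Prob\bigl(|\Phi_t(y)-\Phi_t(y')|\leq a\bigr)\leq Ca/\dist(y,y').
\end{equation}
In particular, $S_t\cap\OO\subseteq\CV$ almost surely.

Let $0<r<1$ and $s:=r^{1/(4M)}$. Consider $x\notin\CV[2s]$ and suppose that $\dist(x,x')\leq r$ for some $x'\in S_t$. A shortest geodesic from $x$ to $x'$ stays at distance at least $s$ from $\CV$. By \eqref{eq:loj} its $D$ lifts have length at most $Cr^{3/4}$. Thus $\Phi_t$ differs by at most $Cr^{3/4}$ on two distinct preimages of $x$. These preimages are at least $cr^{1/4}$ apart, so \eqref{eq:transversal} yields $\Prob(x\in S_t[r])\leq Cr^{1/2}$.

Together with (F2) this gives $\Exp\,\mu(S_t[r])\leq Cr^{\beta}$ for some $\beta>0$. Hence $\sum_j2^{j\beta/2}\mu(S_t[2^{-j}])$ is almost surely finite, and $S_t$ is almost surely thin.
\end{proof}

\begin{remark}\label{rem:continuity}
Suppose that $q'$ is the only point of $f^{-1}(q)$ at which $\Phi$ attains its maximum over $f^{-1}(q)$. Then $g_D(x)\to q'$ as $x\to q$ in $X\setminus S_\Phi$, even if $q\in\CV$. Indeed, since $f$ is open, $x$ has preimages tending to $q'$. So every limit point of $g_D(x)$ is a preimage of $q$ at which $\Phi$ is at least $\Phi(q')$. The same holds for $g_1$ and the minimum.
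\end{remark}

\section{Contraction along good words}\label{sec:good}

Fix $\theta$ with $\max\{\theta_0,d^{-1/2}\}<\theta<1$. If $Y$ is connected and $f(Y)$ has small diameter, then so has $Y$. Otherwise a Hausdorff limit would give a non-trivial continuum inside a fibre of $f$. We can therefore fix $\delta>0$ such that every connected set $Y$ with $\diam f(Y)\leq\delta$ lies in a unit ball of an affine chart. We only use charts obtained from the standard one by unitary transformations, so that their distortion on the unit ball is uniformly bounded.

Let $p\in J$ and $\rho>0$. In a chart centred at $p$ let $B_n$ be the ball about $p$ of radius $\rho(1+\frac1{n+1})$, and let $B_\infty$ be the ball of radius $\rho$.

\begin{definition}
Given a labelling, a word $w_1\dots w_n$ is \emph{good} if for each $0\leq j\leq n$ the map $g_{w_1\dots w_j}$ is defined on $B_j$, and the image of $B_j$ misses $S$ and has diameter at most $\delta\theta^j$. We denote by $a_n$ the proportion of good words among all words of length $n$.
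\end{definition}

Prefixes of good words are good, so $(a_n)$ is non-increasing. The next lemma shows that a word which has been good for a long time is unlikely to stop being good.

\begin{lemma}\label{lem:tail}
There is $\eta<1$ such that $a_n-a_{n+1}\leq C\eta^n$ for all $n$.
\end{lemma}
\begin{proof}
Let $\mathcal{W}$ be the set of words of length $n+1$ whose prefix of length $n$ is good. For $w\in\mathcal{W}$ the map $g_w$ is holomorphic on $B_n$, and $g_w(B_n)$ lies in a chart by the choice of $\delta$. The radii of $B_n$ and $B_{n+1}$ differ by at least $\rho(n+2)^{-2}$. The mean value inequality for the derivative of $g_w$ therefore gives
\begin{align*}
(\diam g_w(B_{n+1}))^2&\leq C(n+2)^{4k}\int_{B_n}g_w^*\omega\wedge\omega^{k-1}\\
&=C(n+2)^{4k}\int_{g_w(B_n)}\omega\wedge(f^{n+1})^*\omega^{k-1}.
\end{align*}
The sets $g_w(B_n)$ are disjoint, and the integral of the last form over $X$ is $D^{n+1}d^{-n-1}$. So at most $C(n+2)^{4k}(\theta^2d)^{-n}D^{n+1}$ words $w\in\mathcal{W}$ satisfy $\diam g_w(B_{n+1})>\delta\theta^{n+1}$.

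For any other $w\in\mathcal{W}$ that is not good, $g_w(B_{n+1})$ meets $S$ and hence lies in $S[\delta\theta^{n+1}]$. These images are disjoint and have measure at least $D^{-n-1}\mu(B_\infty)>0$. So there are at most $D^{n+1}\mu(S[\delta\theta^{n+1}])/\mu(B_\infty)$ such words. Since $\theta^2d>1$ and $S$ is thin, the claim follows.
\end{proof}

We next choose $p$. It is important that this is done before the labelling is chosen. The construction of the periodic point is that of \cite{BD99}.

\begin{proposition}\label{pro:periodic}
There is a repelling periodic point $p\in J\setminus E$ whose cycle avoids $\CV$ and which has the following property. Put $\OO:=\bigcup_{n\geq0}f^{-n}(p)$. For every labelling with $S\cap\OO\subseteq\CV$ there is $\rho>0$ such that $\inf_na_n>0$.
\end{proposition}
\begin{proof}
Let $Y$ be a thin set. By the Borel--Cantelli lemma, almost every backward orbit avoids $Y$ and satisfies
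\begin{equation}\label{eq:BC}
\dist(x_n,Y)\geq\theta_0^{n/2}\quad\text{for all large }n.
\end{equation}
Applying this to $\CV$, we may shrink the radius in (F5) so that the images of all $\gamma_n$ avoid $\CV$.

The space $X$ has a countable base and $\mu(E)=0$. Hence there are a ball $B=B(x^*,2s)$ disjoint from $E$, a constant $L$ and a non-null set $\mathcal{A}$ of backward orbits with the following properties. For each orbit in $\mathcal{A}$ we have $x_0\in J\cap B(x^*,s)$, and the maps $\gamma_n$ are defined on $B$, are $L\theta_0^n$-Lipschitz and avoid $\CV$.

By Poincar\'e recurrence some orbit in $\mathcal{A}$ has $x_n\in B(x^*,s)$ for arbitrarily large $n$. For such a large $n$, the map $\gamma_n$ is a contraction of the closed ball $\overline{B}(x^*,3s/2)$ into itself. Its fixed point $p$ is a repelling periodic point of $f$ outside $E$. It is the limit of the points $\gamma_n^m(x_0)\in J$ as $m\to\infty$, so $p\in J$. Its cycle consists of the points $\gamma_j(p)$ with $0\leq j<n$ and thus avoids $\CV$.

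Now let a labelling with $S\cap\OO\subseteq\CV$ be given. For almost every orbit in $\mathcal{A}$, \eqref{eq:BC} shows that $\gamma_n(B)$ misses $S$ for all large $n$. For each of the remaining $n$ we have $\gamma_n(p)\in\OO\setminus\CV$, so $\gamma_n(p)\notin S$. Thus for all sufficiently small $\rho$ we have $B_0\subseteq B$ and
\[\gamma_n(B_0)\cap S=\emptyset,\qquad\diam\gamma_n(B_0)\leq\delta\theta^n\qquad\text{for all }n.\]
One value of $\rho$ works for a non-null subset $\mathcal{A}'$ of $\mathcal{A}$.

For an orbit in $\mathcal{A}'$, connectedness shows that $\gamma_n$ agrees on $B_0$ with $g_w$ for a good word $w$ of length $n$. By the identity theorem, at most $a_nD^n$ different maps $\gamma_n$ on $B$ arise in this way. By \eqref{eq:jacobian} their images have total measure at most $a_n$. Since $x_n$ lies in one of these images, the outer measure of $\mathcal{A}'$ is at most $a_n$ for every $n$.
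\end{proof}

\section{Reset words}\label{sec:reset}

From now on $p$ and $\OO$ are as in Proposition \ref{pro:periodic}.

\begin{proposition}\label{pro:reset}
Let $Z\subseteq X\setminus E$ be compact. There is a labelling with $S\cap\OO\subseteq\CV$ that has the following property. For every neighbourhood $N$ of $p$ there is a word $u$ such that $g_u(x)\in N$ for all $x\in Z$ in the domain of $g_u$.
\end{proposition}

The letter $1$ will drive all of $Z$ towards the cycle of $p$. This leaves one cluster near each point of the cycle. A power of the letter $D$ will then move all clusters near the same point of the cycle. Both effects come from a single function $\Phi$ in \eqref{eq:order}.

\begin{proof}
\emph{Step 1: the cycle.}
Write the cycle as $\Gamma=\{p_0,\dots,p_{m-1}\}$ with $p_0=p$ and $f(p_{i+1})=p_i$, where indices are taken modulo $m$. Since $\Gamma$ is repelling, there are arbitrarily small disjoint open neighbourhoods $U_i$ of $p_i$ with the following properties. The map $f$ is injective on $U:=\bigcup_iU_i$. It has an inverse branch $h$ near $\overline U$ with $h(\overline{U_i})\subseteq U_{i+1}$. Finally, $h^{mj}\to p_i$ uniformly on $\overline{U_i}$ as $j\to\infty$.

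\emph{Step 2: paths of equal length.}
As $p_i\notin\CV$, we can choose a preimage $q_i\notin\Gamma$ of $p_i$. It does not lie in $E$. By (F3) there are a common $n\geq1$ and points $y_i\in U_0$ with $f^{n-1}(y_i)=q_i$. Put
\[Q:=\{f^j(y_i);\ 0\leq i<m,\ 0\leq j<n\}.\]
The forward orbit of $f^j(y_i)$ first meets $\Gamma$ after exactly $n-j$ steps, and it does so at $p_i$. Consequently:
\begin{itemize}
\item $Q\cap\Gamma=\emptyset$ and $f(Q)\subseteq Q\cup\Gamma$;
\item $f$ is injective on $Q$;
\item $h^j(y_i)\notin Q$ for all $j\geq1$.
\end{itemize}

There is an open set $W\subseteq U$ that contains $\Gamma$ and all $h(y_i)$, and that satisfies $h(\overline W)\subseteq W$ and $\overline W\cap Q=\emptyset$. To obtain it, take a neighbourhood of $\Gamma$ as in Step 1 whose closure misses $Q$. Only finitely many of the points $h^j(y_i)$, $j\geq1$, lie outside it. Add small balls around these points, choosing the radii in order of decreasing $j$.

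Consider the finitely many points $y\in f^{-1}(f(Q))\setminus Q$. None lies in $E$. For each of them we choose a finite backward orbit that starts at $y$, ends in $W$ and avoids $Q$. If $y\in\Gamma$, the orbit consisting of $y$ alone will do. If $y\notin\Gamma$, then no iterated preimage of $y$ lies in $Q$, because $Q\cup\Gamma$ is forward invariant, and we use (F3). Let $R$ be the set of all points on these orbits. Let $\lambda\geq1$ be an integer greater than the number of terms of each of them.

\emph{Step 3: the potential.}
Choose a continuous function $\psi\geq0$ on $X$ such that
\begin{itemize}
\item $\psi=0$ on $h(\overline W)$ and at the points $h(y_i)$;
\item $\psi\geq1$ on $X\setminus W$;
\item $\psi\leq1$ on $R$, and $\psi\geq\lambda$ on $Q$.
\end{itemize}
For example, take a Urysohn function with values in $[0,1]$ that satisfies the first two conditions, and add a bump function at $Q$ supported outside $R\cup\overline W$. Define
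\[\varphi(x):=\inf\sum_{j\geq0}\psi(x_j)\in[0,\infty],\]
where the infimum is over all backward orbits with $x_0=x$. Then
\begin{equation}\label{eq:bellman}
\varphi(x)=\psi(x)+\min_{f(y)=x}\varphi(y).
\end{equation}
A backward orbit that has reached $W$ can be continued by $h$ at no further cost. Hence $\varphi$ vanishes on $h(\overline W)$ and at the points $h(y_i)$, and it is finite outside $E$. For the same reason $\varphi(y)\leq\lambda-1$ for $y\in f^{-1}(f(Q))\setminus Q$. On the other hand, $\varphi\geq1$ outside $W$ and $\varphi\geq\lambda$ on $Q$.

For each integer $b\geq1$ the function $\min\{\varphi,b\}$ is continuous. To see this, put
\[\varphi_b(x):=\min_{f^b(y)=x}\sum_{j=0}^b\psi(f^j(y)).\]
This function is continuous, since $f^b$ is open and $X$ is compact. Clearly $\varphi_b\leq\varphi$. If $\varphi_b(x)<b$, then a minimising orbit has a point in $W$. Continuing it from that point by $h$ shows that $\varphi(x)\leq\varphi_b(x)$. Thus $\min\{\varphi,b\}=\min\{\varphi_b,b\}$.

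In particular, the sets $\{\varphi<b\}$ are open and cover $Z$. Fix $b>\lambda$ with $\varphi<b$ on $Z$. By Lemma \ref{lem:generic} there is $\Phi$ with
\[|\Phi-\min\{\varphi,b\}|<\tfrac14\]
such that $S:=S_\Phi$ is thin and $S\cap\OO\subseteq\CV$. We use the labelling \eqref{eq:order}.

\emph{Step 4: the word.}
The labelling has the following four properties.
\begin{enumerate}
\item[(a)] If $x\notin W\cup S$ and $\varphi(x)<b$, then $\varphi(g_1(x))<\varphi(x)-\frac12$. Indeed, by \eqref{eq:bellman} some preimage $y$ of $x$ has $\varphi(y)\leq\varphi(x)-1$, and $\Phi(g_1(x))\leq\Phi(y)$.
\item[(b)] We have $g_1=h$ on $W\setminus S$. Indeed, $\varphi(h(x))=0$ for $x\in W$, while all other preimages of $x$ lie outside $U$, where $\varphi\geq1$.
\item[(c)] We have $g_1(x)\to h(y_i)\in W\cap U_1$ as $x\to y_i$. This follows by the same comparison and Remark \ref{rem:continuity}.
\item[(d)] For $q'\in Q$ we have $g_D(x)\to q'$ as $x\to f(q')$. Indeed, $\varphi(q')\geq\lambda$, while all other preimages of $f(q')$ lie outside $Q$ and have $\varphi\leq\lambda-1$. So Remark \ref{rem:continuity} applies.
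\end{enumerate}
By (a), every point of $Z$ enters $W$ within $2b$ applications of $g_1$, as long as these are defined. By (b), $g_1^j$ therefore maps $Z$ into any prescribed neighbourhood of $\Gamma$ once $j$ is large. By (d) and (c), $g_1\circ g_D^n$ maps a sufficiently small neighbourhood of $\Gamma$ into $W\cap U_1$. By (b) again, $g_1^{mj'-1}$ maps $W\cap U_1$ into $N$ once $j'$ is large. So the word $u=1^jD^n1^{mj'}$, where exponents denote repetition, has the required property.
\end{proof}

\section{The Bernoulli generator}\label{sec:generator}

Given a labelling, let $w_1,w_2,\dots$ be independent uniformly distributed letters. For $x,y\in X_*\setminus F$ put
\[x_n:=g_{w_1\dots w_n}(x),\qquad y_n:=g_{w_1\dots w_n}(y).\]
These points again lie in $X_*\setminus F$, and $(x_n,y_n)$ is a Markov chain. Each of $x_n$ and $y_n$ is uniformly distributed on the corresponding fibre of $f^n$. We call $m_n:=\max\{\ell(x_n),\ell(y_n)\}$ the \emph{level} at time $n$. Since $f$ is Lipschitz and $f(F)\subseteq F$, there is $c>0$, depending only on $f$, such that
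\begin{equation}\label{eq:level}
m_{n+1}\leq m_n+c.
\end{equation}

\subsection{Returns to a compact set}
A reset word acts only on a compact subset of $X\setminus E$. We therefore need to know that both points return quickly to such a set.

\begin{lemma}\label{lem:return}
There are $M,t>0$, independent of the labelling, such that $T:=\min\{n\geq0;\ m_n\leq M\}$ satisfies
\[\Exp\, e^{sT}\leq e^{4sm_0}\qquad\text{for all }0<s\leq t.\]
\end{lemma}
\begin{proof}
We may assume that $F\neq\emptyset$. For $a>0$ take a function with values in $[0,1]$ and Lipschitz constant $e^a$ that equals $1$ on $F[e^{-a}]$ and vanishes outside $F[2e^{-a}]$. Applying (F4) and (F2) to it, we obtain $\gamma>0$ with
\[\Prob(m_n>a)\leq Ce^{-\gamma a}+C(1+m_0)\kappa^ne^a.\]
Suppose that $m_0\geq1$. Put $n:=\lceil m_0\rceil\leq2m_0$ and $\varepsilon:=\min\{\frac14,\frac12\log\frac1\kappa\}$. Taking $a=\varepsilon m_0$ gives $\Prob(m_n>\varepsilon m_0)\leq Ce^{-\beta m_0}$ for some $\beta>0$. Moreover, $m_n\leq(1+2c)m_0$ by \eqref{eq:level}. With $t:=\beta/(6+8c)$ we get
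\[\Exp\, e^{tn+4tm_n}\leq e^{3tm_0}+Ce^{(t(6+8c)-\beta)m_0}=e^{3tm_0}+C.\]
Choose $M\geq1$ so that the right-hand side is at most $e^{4tm_0}$ whenever $m_0>M$.

Now observe the chain at the times $n_0:=0$ and $n_{j+1}:=n_j+\lceil m_{n_j}\rceil$, and stop as soon as the observed level is at most $M$. Along these times $e^{tn_j+4tm_{n_j}}$ is a non-negative supermartingale. Fatou's lemma gives $\Exp\,e^{tT}\leq e^{4tm_0}$, and Jensen's inequality gives the claim for $s\leq t$.
\end{proof}

\subsection{Synchronisation}
We now fix all choices. Let $Z:=\{\ell\leq M\}$ if $J\cap E\neq\emptyset$, and $Z:=\{\ell\leq M\}\cup J$ otherwise. In both cases $Z$ is a compact subset of $X\setminus E$. Take the labelling from Proposition \ref{pro:reset}, and then the radius $\rho$ from Proposition \ref{pro:periodic}. Finally, take a word $u$ such that $g_u$ maps $Z$, intersected with its domain, into $B_\infty$.

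\begin{proposition}\label{pro:sync}
For every sufficiently small $s>0$ there are $C>0$ and $\eta<1$ such that
\[\Exp\,\dist(x_n,y_n)\leq Ce^{4sm_0}\eta^n\qquad\text{for all }x,y\in X_*\setminus F\text{ and all }n.\]
If $J\cap E=\emptyset$, then also $\Exp\,\diam J_n\leq C\eta^n$, where $J_n$ is the image of $J$ under the partial map $g_{w_1\dots w_n}$.
\end{proposition}
\begin{proof}
Call a word \emph{promising} if it is a prefix of a word $uv$ with $v$ good. Let $Y$ be the first $j$ for which $w_1\dots w_j$ is not promising, and put $Y:=\infty$ if there is no such $j$. Then
\[\Prob(Y=\infty)=D^{-|u|}\inf_na_n>0,\qquad\Prob(Y=|u|+n+1)=D^{-|u|}(a_n-a_{n+1}).\]
By Lemma \ref{lem:tail} and dominated convergence, for all sufficiently small $s\in(0,t]$ we have
\begin{equation}\label{eq:q}
q:=e^{4sM}\,\Exp\bigl[e^{s(1+4c)Y}\mathbf{1}_{\{Y<\infty\}}\bigr]<1.
\end{equation}

We make repeated trials, starting at $\tau_0:=T$. If $\tau_j<\infty$, let $Y_j$ be defined like $Y$ from the letters after time $\tau_j$. It is independent of the letters up to time $\tau_j$ and has the law of $Y$. If $Y_j<\infty$, let $\tau_{j+1}$ be the first time $n\geq\tau_j+Y_j$ with $m_n\leq M$. If $Y_j=\infty$, the trial succeeds and all later $\tau_i$ are infinite.

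When $Y_j<\infty$, the level at time $\tau_j+Y_j$ is at most $M+cY_j$ by \eqref{eq:level}. Lemma \ref{lem:return}, the strong Markov property and \eqref{eq:q} therefore give
\[\Exp\bigl[e^{s\tau_j}\mathbf{1}_{\{\tau_j<\infty\}}\bigr]\leq q^je^{4sm_0}.\]
So almost surely some trial succeeds, and its starting time $\tau$ satisfies
\[\Exp\,e^{s\tau}\leq e^{4sm_0}/(1-q).\]

At time $\tau$ both points lie in $Z$. At time $\tau+|u|$ both lie in $B_\infty$, and the subsequent letters form good words. Hence $\dist(x_n,y_n)\leq\delta\theta^{n-\tau-|u|}$ for $n\geq\tau+|u|$. For $n\geq2|u|$ it follows that
\[\Exp\,\dist(x_n,y_n)\leq\Prob(\tau>n/2)+\delta\theta^{n/2-|u|},\]
which proves the first estimate.

If $J\cap E=\emptyset$, then $J_n\subseteq J\subseteq Z$ for all $n$, so no waiting is needed. Put $\tau_0:=0$ and $\tau_{j+1}:=\tau_j+Y_j$. By \eqref{eq:q}, the starting time of the successful trial satisfies $\Exp\,e^{s\tau}\leq1/(1-q)$. Also $\diam J_n\leq\delta\theta^{n-\tau-|u|}$ for $n\geq\tau+|u|$. We conclude as before.
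\end{proof}

\begin{theorem}\label{the:generator}
Let $P_i:=g_i(X\setminus S)$ for the labelling fixed above. These sets are open and disjoint, have thin boundaries, and their union has full measure. Let $\pi$ be their itinerary map. Fix $z\in(J\cap X_*)\setminus F$ and put $z_n(\alpha):=g_{\alpha_0}\circ\dots\circ g_{\alpha_{n-1}}(z)$. There are $C>0$ and $\eta<1$ such that the following statements hold.
\begin{enumerate}
\item The map $\pi$ is an isomorphism from $(X,f,\mu)$ to $(\Sigma_D,\sigma,\nu)$. Its inverse is $\xi:=\lim_nz_n$.
\item We have $\int\dist(z_n(\alpha),\xi(\alpha))\dd\nu(\alpha)\leq C\eta^n$ for all $n$.
\item If $J\cap E=\emptyset$, then $\int\diam(J\cap P_{\alpha|n})\dd\nu(\alpha)\leq C\eta^n$ for all $n$, and $\pi$ is a finitary isomorphism.
\end{enumerate}
\end{theorem}
\begin{proof}
The properties of the sets $P_i$ were noted in Section \ref{sec:prelim}.

(1) and (2): Since $F$ is thin, $e^{4s\ell}$ is $\mu$-integrable for small $s$. Decompose $X$ into cylinders of length $n$ and use \eqref{eq:jacobian}. By Proposition \ref{pro:sync} we obtain
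\[\int\dist\bigl(x,z_n(\pi(x))\bigr)\dd\mu(x)=D^{-n}\sum_{|w|=n}\int\dist(g_w(x),g_w(z))\dd\mu(x)\leq C\eta^n.\]
These integrals are summable, so $z_n(\pi(x))\to x$ for $\mu$-almost every $x$. As $\pi_*\mu=\nu$, the limit $\xi$ exists $\nu$-almost everywhere. We have $\xi\circ\pi=\mathrm{id}$ almost everywhere, and hence also $\pi\circ\xi=\mathrm{id}$ almost everywhere. This proves (1), and the displayed estimate becomes (2).

(3): Since $f^{-1}(J)=J$, the set $J\cap P_{\alpha|n}$ is the image of $J$ under $g_{\alpha_0}\circ\dots\circ g_{\alpha_{n-1}}$. Reversing words preserves their uniform distribution, so the estimate follows from Proposition \ref{pro:sync}. In particular, $\diam(J\cap P_{\alpha|n})\to0$ for almost every $\alpha$.

If $\beta$ has the same first $n$ symbols as $\alpha$, then $z_j(\beta)\in J\cap P_{\alpha|n}$ for all $j\geq n$. So $\xi(\beta)$, when it exists, lies in the closure of this set. Therefore $\xi$ is continuous on a set of full measure. The map $\pi$ is continuous on its domain because the sets $P_i$ are open.
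\end{proof}

\begin{remark}
We have $f(z_n(\alpha))=z_{n-1}(\sigma\alpha)$, so the points $z_n(\alpha)$ form a coding tree with root $z$. By (2) and Markov's inequality, outside a set of measure at most $C\eta^{n_0/2}$ we have $\dist(z_n(\alpha),\xi(\alpha))\leq\eta^{n/2}$ for all $n\geq n_0$. These are estimates of the kind obtained in \cite[Theorem A]{Dup}, now for a coding map that is an isomorphism.
\end{remark}

\subsection{The obstruction to finitary coding}
The hypothesis in Theorem \ref{the:generator}(3) cannot be weakened, whatever construction is used.

\begin{theorem}\label{the:finitary}
The following statements are equivalent.
\begin{enumerate}
\item $J\cap E=\emptyset$.
\item $(X,f,\mu)$ is finitarily isomorphic to $(\Sigma_D,\sigma,\nu)$.
\item There is a finitary factor map from $(\Sigma_D,\sigma,\nu)$ to $(X,f,\mu)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem \ref{the:generator} shows that (1) implies (2), and (2) clearly implies (3).

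Assume (3), and let $\zeta$ be a factor map that is continuous on a set $\Sigma'$ of full measure. Since $\mu(E)=0$, there is $\alpha\in\Sigma'$ with $\zeta(\alpha)\notin E$. Let $K\subseteq X\setminus E$ be a compact neighbourhood of $\zeta(\alpha)$. There is $n$ such that $\zeta(\beta)\in K$ for all $\beta\in\Sigma'$ having the same first $n$ symbols as $\alpha$.

The map $\sigma^n$ sends the normalised restriction of $\nu$ to this cylinder onto $\nu$. Since $\zeta\circ\sigma^n=f^n\circ\zeta$ almost everywhere, we get $\mu(f^n(K))=1$. As $f^n(K)$ is compact, it contains $J$. It is disjoint from $E$ because $f^{-1}(E)=E$. This proves (1).
\end{proof}

\section{Polynomial-like maps}\label{sec:polynomialLike}

In this section $f\colon\Omega'\to\Omega$ is a polynomial-like map of topological degree $D\geq2$, and $\Lambda$ is defined as before. It maps continuous plurisubharmonic functions on $\Omega'$ to such functions on $\Omega$. By \cite{DS03}, see also \cite{DSsurvey}, there is an invariant probability measure $\mu$ on the compact set $K:=\bigcap_nf^{-n}(\Omega)$ with the following properties.
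\begin{enumerate}
\item[(P1)] We have $f^*\mu=D\mu$, and the entropy of $\mu$ is $\log D$.
\item[(P2)] We have $D^{-n}(f^n)^*\lambda\to\mu$ whenever $\lambda$ is normalised Lebesgue measure on a ball in $\Omega$.
\item[(P3)] The logarithm of the real Jacobian of $f$ has $\mu$-integral at least $\log D$.
\end{enumerate}
Let $\Omega_n$ be the set of regular values of $f^n$. Its complement in $\Omega$ is a proper analytic subset. By (P3) the critical set of $f$ is $\mu$-null, so (P1) gives $\mu(\Omega_n)=1$. Thus $(K,f,\mu)$ is a \emph{uniform $D$-to-one endomorphism}: it has entropy $\log D$, and almost every point has $D$ preimages, each of conditional probability $1/D$.

For $x,y\in\Omega_n$ a \emph{matching} is a family of bijections $A_j\colon f^{-j}(x)\to f^{-j}(y)$, $0\leq j\leq n$, such that $f\circ A_{j+1}=A_j\circ f$. Define
\begin{align*}
t_n(x,y)&:=\min_A\frac1n\sum_{j=1}^nD^{-j}\sum_{v\in f^{-j}(x)}|v-A_j(v)|,\\
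\Delta_n(x,y)&:=\min_A\sum_{j=1}^nD^{-j}\sum_{v\in f^{-j}(x)}|v-A_j(v)|^2,
\end{align*}
where the minima are over all matchings. The function $t_n$ is a pseudometric, and $t_n^2\leq\Delta_n/n$ by the Cauchy--Schwarz inequality. We use the following criterion, with the identity map of $K$ as the generating function.

\begin{theorem}[{\cite[Theorem 5.5]{HR}; see also \cite[Theorem 3.1]{HH}}]\label{the:HR}
Suppose that for every $\varepsilon>0$ and all large $n$ there is a set $G$ with $\mu(G)>1-\varepsilon$ and $t_n(x,y)<\varepsilon$ for all $x,y\in G$. Then the uniform $D$-to-one endomorphism $(K,f,\mu)$ is isomorphic to $(\Sigma_D,\sigma,\nu)$.
\end{theorem}

Put
\[\phi_j:=\Lambda^j(|\cdot|^2),\qquad M_j:=\sup_\Omega\phi_j,\qquad I:=\int|x|^2\dd\mu(x).\]
For $j\geq1$ the functions $\phi_j$ are uniformly bounded on $\Omega$, and $\int\phi_j\dd\mu=I$.

\begin{lemma}\label{lem:sup}
We have $M_j\to I$.
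\end{lemma}
\begin{proof}
Clearly $M_j\geq I$. Choose $r>0$ such that $B(a,2r)\subseteq\Omega$ for all $a\in\overline{\Omega'}$. The value $\phi_j(a)$ is at most the mean of $\phi_j$ over $B(a,r)$. By (P2) these means tend to $I$. They are equicontinuous in $a$, because the $\phi_j$ are uniformly bounded. So the convergence is uniform on $\overline{\Omega'}$. Since $M_{j+1}\leq\sup_{\Omega'}\phi_j$, the claim follows.
\end{proof}

\begin{lemma}\label{lem:psh}
Fix a ball $B\Subset\Omega$. There is $C>0$ such that for all $n\geq1$ and all $y\in K\cap\Omega_n$,
\[\int_B\Delta_n(x,y)\dd x\leq C\sum_{j=1}^n(M_j-\phi_j(y)).\]
\end{lemma}
\begin{proof}
For $x\in\Omega_n$ put $H(x):=\sum_{j=1}^n\phi_j(x)-\Delta_n(x,y)$. Expanding the squares gives
\[H(x)=\max_A\sum_{j=1}^nD^{-j}\sum_{v\in f^{-j}(x)}\bigl(2\operatorname{Re}\langle v,A_j(v)\rangle-|A_j(v)|^2\bigr).\]
On a small ball in $\Omega_n$ the preimages $v$ depend holomorphically on $x$, and they form a fixed tree. So $H$ is locally the maximum of finitely many pluriharmonic functions. Being bounded, it extends to a plurisubharmonic function on $\Omega$.

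Let $\mathsf{h}:=H-\sum_{j=1}^nM_j$. Then $\mathsf{h}\leq0$ on $\Omega$ and $\Delta_n(\cdot,y)\leq|\mathsf{h}|$ on $\Omega_n$. Since $\Delta_n(y,y)=0$, we also have
\[|\mathsf{h}(y)|=\sum_{j=1}^n(M_j-\phi_j(y)).\]

It remains to note that $\int_B|\mathsf{h}|\leq C|\mathsf{h}(y)|$ for every subharmonic function $\mathsf{h}\leq0$ on $\Omega$ and every $y\in K$. If $\mathsf{h}(y)=0$, this is the maximum principle. Otherwise we normalise so that $\mathsf{h}(y)=-1$. No sequence of such functions tends to $-\infty$ uniformly on $K$. Since $\Omega$ is connected, they form a relatively compact family in $L^1_{\mathrm{loc}}(\Omega)$ \cite[Theorem 3.2.12]{Hor}.
\end{proof}

\begin{theorem}\label{the:polynomialLike}
For every polynomial-like map $f$ of topological degree $D\geq2$, the system $(K,f,\mu)$ is isomorphic to $(\Sigma_D,\sigma,\nu)$.
\end{theorem}
\begin{proof}
Integrating Lemma \ref{lem:psh} over $y$ and using Lemma \ref{lem:sup}, we obtain
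\[\int_B\int\frac{\Delta_n(x,y)}n\dd\mu(y)\dd x\leq\frac Cn\sum_{j=1}^n(M_j-I)\longrightarrow0.\]
Hence there are points $x^{(n)}\in B\cap\Omega_n$ with $\int t_n(x^{(n)},y)^2\dd\mu(y)\to0$. For $\varepsilon>0$ and all large $n$, the set
\[G:=\{y\in K\cap\Omega_n;\ t_n(x^{(n)},y)<\varepsilon/2\}\]
has measure greater than $1-\varepsilon$. By the triangle inequality, $t_n<\varepsilon$ on $G\times G$. Theorem \ref{the:HR} completes the proof.
\end{proof}

\section{Examples}

The first example shows that the labelling has to be chosen with care, even for the simplest maps.

\begin{example}\label{exa:conjugation}
Let $f[z_0:\dots:z_k]=[z_0^2:\dots:z_k^2]$. In the chart $z_0=1$, the measure $\mu$ is Haar measure on the unit torus. The $2^k$ sets obtained by prescribing the signs of $\operatorname{Re}z_1,\dots,\operatorname{Re}z_k$ come from a labelling, given by the branches of the square root on $\mathbb{C}\setminus(-\infty,0]$. Complex conjugation commutes with $f$ and preserves $\mu$ and each of these sets. Its fixed points form a $\mu$-null set. So the itinerary map of this labelling is not an isomorphism.
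\end{example}

The second example, see \cite{DSsurvey}, shows that Theorem \ref{the:polynomialLike} covers measures that do not integrate all plurisubharmonic functions.

\begin{example}\label{exa:polynomialLike}
Let $g\colon\Omega'\to\Omega$ be any polynomial-like map with equilibrium measure $\mu_g$. Then $f(z,w):=(2z,g(w))$ is a polynomial-like map from $\{|z|<1\}\times\Omega'$ to $\{|z|<2\}\times\Omega$. Its equilibrium measure is $\delta_0\times\mu_g$. This measure is carried by a hyperplane and does not integrate $\log|z|$.
\end{example}

\end{document}
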